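\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\def\Ad{\operatorname{Ad}}
\def\ev{\operatorname{ev}}
\def\gr{\operatorname{gr}}
\def\val{\operatorname{val}}
\def\Pic{\operatorname{Pic}}
\def\Gal{\operatorname{Gal}}
\def\Sp{\operatorname{Sp}}
\def\X{\mathcal X}
\def\F{\mathbb F}
\def\CC{\mathbb C}
\def\Gm{\mathbb G_m}

\begin{document}

\title{Cluster evaluations for dual Poisson-Lie groups over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split semi-simple group over a field $k$ of characteristic zero, with the Poisson structure $\pi_*$ of its dual Poisson-Lie group. We determine which intersections of a Steinberg fiber with a cell $BwB_-$ have log-canonical coordinates over $k$: the Galois group of the fiber must lie in a parabolic subgroup of type $A$ of the Weyl group. When it does, one torus and finitely many of its mutations describe the whole ring of regular functions. As a consequence we find the least degree of an evaluation of $(G,\pi_*)$ that is birational on Steinberg fibers. The obstruction is carried by rational surfaces on which the Weyl group acts by Cremona transformations.
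\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cluster combinatorics describes a Poisson variety by tori with log-canonical coordinates, glued along mutations. The model case is due to Fock and Goncharov \cite{FG}, whose evaluation maps parametrize the double Bruhat cells of a standard Poisson-Lie group $(G,\pi_G)$. These maps are defined over $\mathbb Q$. For the dual group $G^*$, the field of definition becomes a real question.

The group $G^*$ is a covering of degree $2^l$ of the open cell $BB_-$, where $l$ is the rank, and its Poisson structure descends and extends to a structure $\pi_*$ on $G$. Class functions are Casimirs of $\pi_*$. So $G$ is the union of the Poisson subvarieties
$$F_{c,w}=F_c\cap BwB_-\ ,$$
where $w$ runs over the Weyl group $W$ and $F_c$ is the Steinberg fiber above a point $c$ of $H/W$, the quotient of the Cartan subgroup.

Building on Evens and Lu \cite{EL}, Brahami \cite[Theorem 7.9]{Br} parametrized the complex varieties $F_{c,w}$ by seed $\X$-tori. His twisted evaluations require a point $t\in H$ above $c$, that is, an ordered list of eigenvalues. They are therefore defined over a splitting field of $c$. As $t$ varies they form a map of degree $|W|$, a factor that has to be inserted in \cite[Corollary 7.13, Theorem 9.12]{Br}. The later cluster structures of Schrader and Shapiro \cite{SS}, Ip \cite{Ip} and Goncharov and Shen \cite{GS} also live on the $|W|$-fold cover, and Shen \cite{Sh} recovers the functions on $G^*$ from $W$-invariants. In type $A$, Gekhtman, Shapiro and Vainshtein \cite{GSV} found a generalized cluster structure that needs no cover; see also \cite{GV}. On the negative side, the generic Steinberg fiber of a simple group is not stably rational outside the types $A$, $C$ and $G_2$ \cite{CKPR}. For the linear analog $\mathfrak g^*$, Gavrish \cite{Ga} recently proved that rational Darboux coordinates exist only in type $A$.

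Here we settle the question for every field of characteristic zero, every isogeny type, every fiber (singular ones included) and every $w$. To a $k$-point $c$ we attach a subgroup $\Gamma_c\subset W$, which is the Galois group of the eigenvalues when $t$ has trivial stabilizer. Theorem \ref{thm:main} says that \emph{$F_{c,w}$ has log-canonical coordinates over $k$ if and only if $\Gamma_c$ lies in a parabolic subgroup of type $A$}. In that case the description is more than birational: $k[F_{c,w}]$ is the intersection of the Laurent rings of one torus and of finitely many of its mutations.

At the generic point, the theorem replaces the degree $|W|$ by the least index of a parabolic subgroup of type $A$, and shows that no evaluation birational on Steinberg fibers does better. For $E_8$ the degree drops from $696729600$ to $17280$. We also show that $G^*$ has an evaluation whose degree is a power of $2$ exactly when $G$ has no exceptional factor. Without any condition on the fibers, we determine the least degree only for type $A$, $G_2$ and $\Sp(4)$.

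The paper is arranged as follows. Section \ref{sec:prelim} collects the background, and Section \ref{sec:main} states the main theorem. Section \ref{sec:ev} constructs the evaluations by a Poisson version of the Deligne-Lusztig reduction \cite{DL}, which He and Lusztig \cite{HL} applied to Steinberg's cross-section. Section \ref{sec:mut} finds the mutations, following their interpretation as elementary transformations by Gross, Hacking and Keel \cite{GHK}. In Section \ref{sec:obs}, the Berenstein-Kazhdan action of $W$ \cite{BK} is degenerated to an action on surfaces, whose Picard lattices we study after Manin \cite{Ma}. The subdiagrams $D_4$, $B_2$, $G_2$ responsible for the obstruction also appear in \cite{Ga}. Section \ref{sec:cov} deals with coverings, and Section \ref{sec:sp4} with the example $G=\Sp(4)$.

\section{Preliminaries}\label{sec:prelim}

We set up notation and gather what we need about Steinberg fibers, Poisson brackets and log-canonical coordinates.

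\subsection{Backgrounds on Steinberg fibers}\label{sub:st}
Let $k$ be a field of characteristic zero and $G$ a split semi-simple $k$-group of rank $l$. Its simply connected cover is $\widetilde G$, and $A$ is the kernel of $\widetilde G\to G$. We fix opposite Borel subgroups $B=HN$ and $B_-=HN_-$. The roots, simple roots and fundamental weights are denoted $\Phi$, $\alpha_i$ and $\omega_i$. The simple root subgroups are $x_i(a)\in N$ and $y_i(a)\in N_-$, and $\widehat w$ is the usual representative of $w\in W$. All these data are defined over $\mathbb Q$, and
\begin{equation}\label{eq:y}
y_i(a)\in N\widehat{s_i}\,\alpha_i^\vee(a)N\qquad(a\ne0)\ .
\end{equation}
A parabolic subgroup of $W$ is a conjugate of some $W_I$, $I\subset[1,l]$. It is \emph{of type $A$} if every component of the diagram $I$ is; we allow $I=\emptyset$.

Let $\chi:G\to H/W$ be the Steinberg map. For $c\in(H/W)(k)$ we give $F_c=\chi^{-1}(c)$ and $F_{c,w}$ their reduced structures. By \cite{St} and \cite[Propositions 2.15, 2.17, 3.3]{EL}, the affine variety $F_{c,w}$ is geometrically irreducible and is a Poisson subvariety of $(G,\pi_*)$. Its regular elements form a smooth open subset whose complement has codimension at least $2$. This subset is one $H$-orbit of symplectic leaves, and at each of its points the leaf and the $H$-orbit span the tangent space.

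If $G$ is simply connected, $\chi$ is flat, and smooth at regular elements. As conjugacy classes are transversal to $BwB_-$, the variety $F_{c,w}$ is then a normal complete intersection in $BwB_-$. In general, over $\bar k$, it is the quotient of $F_{\tilde c,w}\subset\widetilde G$ by the stabilizer $A_0\subset A$ of a lift $\tilde c$ of $c$. So it is always normal.

For $I\subset[1,l]$, let $L$ be the standard Levi subgroup, $B_L=B\cap L$, $N_L=N\cap L$, and $w_I$ the longest element of $W_I$. Let $P=LB_-$, with unipotent radical $N_P^-$ and opposite radical $N_P^+$. The Steinberg map of $L$ gives $\chi_L:P\to H/W_I$.

Suppose that $G$ is simply connected. Then $H/W_I\simeq\mathbb A^{|I|}\times\Gm^{l-|I|}$, with the $W_I$-orbit sums of the fundamental weights as coordinates. Put $Z_I=G\times_{H/W}H/W_I$. The Grothendieck map $G\times^PP\to Z_I$ is proper and birational. Above the regular elements it has finite fibers and $Z_I$ is smooth, so there it is an isomorphism. The fibers of both sides over $H/W_I$ are irreducible. Hence the map
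\begin{equation}\label{eq:groth}
N_P^+\times P\longrightarrow Z_I:\quad(n,p)\longmapsto(npn^{-1},\chi_L(p))
\end{equation}
is a local isomorphism at the generic point of every fiber over $H/W_I$.

\subsection{Backgrounds on Poisson brackets}\label{sub:br}
Let $\langle\ ,\ \rangle$ be the Killing form. For a function $f$ near $g$, define $\xi_f,\eta_f,D_f\in\mathfrak g$ by
$$\langle\xi_f,X\rangle=\tfrac{d}{d\epsilon}\big|_0f(ge^{\epsilon X}),\qquad\eta_f=\Ad_g\xi_f,\qquad D_f=\xi_f-\eta_f\ .$$
Let $R$ act by $\frac12,0,-\frac12$ on $\mathfrak n,\mathfrak h,\mathfrak n_-$. Up to a common constant, $\pi_G$ and $\pi_*$ are given by
\begin{gather*}
\{f,f'\}_G=\langle R\eta_f,\eta_{f'}\rangle-\langle R\xi_f,\xi_{f'}\rangle,\qquad
\{f,f'\}_*=\langle RD_f,D_{f'}\rangle+\{f,f'\}_0\ ,\\
\text{where}\quad\{f,f'\}_0=-\tfrac12\langle D_f,\xi_{f'}+\eta_{f'}\rangle\ .
\end{gather*}
The bracket $\{\ ,\ \}_0$ is skew-symmetric and invariant under conjugation. Conjugation is a Poisson action of $(G,\pi_G)$ on $(G,\pi_*)$ \cite[Proposition 2.10]{EL}. Unless we say ``left'' or ``right'', $N$ and $H$ act by conjugation, and the center acts by multiplication.

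If $f$ is $N$-invariant then $D_f\in\mathfrak b$, so $\{\ ,\ \}_*=\{\ ,\ \}_0$ on $N$-invariant functions. This bracket also makes sense for $N$-invariant functions on an open subset of a cell $BwB$. Indeed, $D_f\in\mathfrak b$ along the cell for any extension of $f$, and left and right translations by $B$ preserve the cell. So $\{f,f'\}_0$ does not depend on the extension of $f'$, nor, by skew-symmetry, on that of $f$.

The cells $BvB$ and $B_-vB_-$ and the subgroups $P$ are Poisson subvarieties for $\pi_G$. For a reduced word $i_1\dots i_m$ of $v$, the products $y_{i_1}(a_1)\cdots y_{i_m}(a_m)h$, with $a_j\neq0$ and $h\in H$, form an open torus in $BvB\cap B_-$. On it the $a_j$ and the characters of $h$ are log-canonical with rational constants \cite{FG,KZ}, and
\begin{equation}\label{eq:aa}
\{a_j,a_r\}_G=-\tfrac12\langle\alpha_{i_j},\alpha_{i_r}\rangle\,a_ja_r\qquad(j<r)\ .
\end{equation}
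The same holds, up to signs, for the products $x_{i_1}(b_1)\cdots x_{i_m}(b_m)h$ in $B\cap B_-vB_-$.

\subsection{Backgrounds on log-canonical tori}
A \emph{log-canonical torus} is a split torus $\X$ with coordinates $z_1,\dots,z_n$ and bracket $\{z_i,z_j\}=c_{ij}z_iz_j$, $c_{ij}\in k$. A \emph{mutation} of $\X$ is obtained, after a unimodular monomial change of coordinates, by replacing $z_1$ with $z_1Q(z^m)^{-e}$. Here $e\ge1$, $Q$ is a polynomial in one variable over $k$, and $z^m$ is a monomial in $z_2,\dots,z_n$ that Poisson commutes with $z_2,\dots,z_n$. The result is a log-canonical torus with the same function field. Ordinary $\X$-mutations correspond to $Q(T)=1+T$; general polynomials were introduced in \cite{CS}.

As in \cite{GL}, a Poisson field $\F\supset k$ is \emph{quadratic} if $\F=Z(z_1,\dots,z_n)$, where $Z\supset k$ is a central subfield, the $z_i$ are algebraically independent over $Z$, and $\{z_i,z_j\}\in kz_iz_j$. Enlarging $Z$, we can and will assume that no nontrivial monomial is central.

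We often use the following remark. \emph{If some $Z$-linear derivations multiply each $z_i$ by a constant, their common kernel is generated over $Z$ by monomials.} Indeed, if $\partial$ kills a reduced fraction $f/f'$, then $f$ divides $\partial f$ and $f'$ divides $\partial f'$. So $f$ and $f'$ are eigenvectors with the same eigenvalue. In particular, $Z$ is the whole center.

A valuation of $\F$, trivial on $k$, is \emph{Poisson} if $\val\{f,f'\}\ge\val f+\val f'$ for all $f,f'$. The graded ring $\gr\F$ is then a Poisson domain. We write $\F^{\gr}$ for its fraction field and $\F^0\subset\F^{\gr}$ for the residue field.

\begin{lemma}\label{lem:val}
Let $\F$ be a quadratic field with a Poisson valuation. Then $\F^{\gr}$ is purely transcendental over the Poisson commutant of $\F^0$.
\end{lemma}
\begin{proof}
The symbols $\bar z^m$ are eigenvectors of the derivations $\bar z_i^{-1}\{\bar z_i,\cdot\}$, with distinct systems of eigenvalues. They are thus linearly independent over the central ring $\gr Z$. So the value of a Laurent polynomial over $Z$ is the least value of its terms, and $\F^{\gr}=Z^{\gr}(\bar z_1,\dots,\bar z_n)$.

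Let $M$ be the lattice of those $m$ with $\val z^m\in\val Z^\times$. The field $\F^0$ is generated by the elements of degree zero of the form $\bar u\bar z^m$, with $u\in Z$ and $m\in M$. Its commutant is therefore generated over $Z^{\gr}$ by the monomials that commute with all $\bar z^m$, $m\in M$. Their exponents form a saturated sublattice of $\mathbb Z^n$.
\end{proof}

\section{The group $\Gamma_c$ and evaluations of $F_{c,w}$}\label{sec:main}

We state the main theorem and separate the role of $w$ from that of $c$.

\begin{definition}
Let $c\in(H/W)(k)$ and choose $t\in H(\bar k)$ above it. Let $\Phi_t=\{\alpha\in\Phi\mid\alpha(t)=1\}$. The elements $\gamma\in W$ such that $\gamma t$ is a Galois conjugate of $t$ form a group $D_t$, which preserves $\Phi_t$. We define $\Gamma_c$ as the stabilizer in $D_t$ of the set of positive roots of $\Phi_t$.
\end{definition}

Thus $D_t=W(\Phi_t)\rtimes\Gamma_c$, and $\Gamma_c$ does not depend on $t$ up to conjugacy. If $G$ is simply connected, the stabilizer of $t$ is $W(\Phi_t)$ by Steinberg's connectedness theorem, and $\Gamma_c\simeq\Gal(k(t)/k)$.

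\begin{thm}\label{thm:main}
For every $c\in(H/W)(k)$ and $w\in W$, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The group $\Gamma_c$ is contained in a parabolic subgroup of type $A$.
\item[(ii)] The Poisson field $k(F_{c,w})$ is quadratic.
\item[(iii)] There are a log-canonical torus $\X$ with rational constants, a birational Poisson morphism $\ev:\X\to(F_{c,w},\pi_*)$ defined over $k$, and mutations $\X_1,\dots,\X_r$ of $\X$ such that
$$k[F_{c,w}]=k[\X]\cap k[\X_1]\cap\dots\cap k[\X_r]\ .$$
\end{enumerate}
\end{thm}

Clearly (iii) implies (ii). Sections \ref{sec:ev} and \ref{sec:mut} prove that (i) implies (iii), and Section \ref{sec:obs} that (ii) implies (i). We first check that the theorem covers the whole setting of \cite{Br}. The fact about alcoves used here is classical; compare \cite{BFM}.

\begin{cor}
If $k$ is algebraically closed, {\rm(iii)} holds for all $G$, $c$ and $w$.
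\end{cor}
\begin{proof}
Here $D_t$ is the stabilizer of $t$. Torsion points are dense in diagonalizable groups, so we may assume that $t$ has finite order without changing $D_t$ or $\Phi_t$. Write $t=\exp(2\pi ix)$ with $x\in\mathfrak h_{\mathbb R}$. Then $\Gamma_c$ lifts to a subgroup of the extended affine Weyl group that fixes $x$ and an alcove adjacent to $x$.

Let $\Phi'$ be the set of roots vanishing on $\mathfrak h_{\mathbb R}^{\Gamma_c}$. Its Weyl group is parabolic and contains $\Gamma_c$. The lifted group acts on $\mathfrak h_{\mathbb R}/\mathfrak h_{\mathbb R}^{\Gamma_c}$ with a single fixed point, and preserves an alcove of $\Phi'$. It must therefore be transitive on the vertices of each simplex factor of this alcove. Only the affine diagrams of type $A$ have a transitive symmetry group.
\end{proof}

Let $K_c=k(F_c)^N$, a Poisson subfield of $k(F_c)$.

\begin{lemma}\label{lem:strata}
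We have $k(F_{c,w})=K_c(b_1,\dots,b_m)$, where $m=\ell(w_0)-\ell(w)$ and the $b_j$ are independent over $K_c$. The $b_j$ are $H$-eigenfunctions, log-canonical with rational constants. For $f\in K_c$ we have $\{b_j,f\}_*=b_j\partial_jf$, where $\partial_j$ is the action of a rational element of $\mathfrak h$.
\end{lemma}
\begin{proof}
The map $(n,q)\mapsto nqn^{-1}$ is an isomorphism $N\times B\widehat{w_0}\to Bw_0B$, and $B\widehat{w_0}=\widehat{w_0}B_-=Bw_0B_-$. So $K_c=k(F_{c,w_0})$. Moreover $nqn^{-1}\in\widehat{w_0}B_-n^{-1}$ lies in $BwB_-$ exactly when $n\in B_-vB_-$, where $v=w^{-1}w_0$. Thus $(N\cap B_-vB_-)\times F_{c,w_0}$ is a dense open subset of $F_{c,w}$. We define the $b_j$ by $n=x_{i_1}(b_1)\cdots x_{i_m}(b_m)$, for a reduced word of $v$.

The conjugation map $(B\cap B_-vB_-)\times F_{c,w_0}\to F_{c,w}$ is Poisson. At the point $(nh,q)$ it pulls $b_j$ back to $b_j(n)$, and $f$ back to $f(hqh^{-1})$. The brackets now follow from Subsection \ref{sub:br}.
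\end{proof}

\section{Cyclic moves and evaluations related to Levi subgroups of type $A$}\label{sec:ev}

We construct the morphism $\ev$, first for a Levi subgroup of type $A$, then for a simply connected group, and finally for any $G$. In Subsections \ref{sub:cyc} and \ref{sub:ind}, $G$ is simply connected, $I$ is of type $A$, and everything is defined over $\mathbb Q$.

\subsection{Cyclic moves}\label{sub:cyc}
In this subsection only, we write $B,N$ for $B_L,N_L$. For $w\in W_I$ and a weight $\lambda$, define $\Delta_{w,\lambda}$ on $BwB$ by $\Delta_{w,\lambda}(n\widehat whn')=h^\lambda$. The gradients $\xi,\eta$ of its logarithm lie in $\mathfrak b$, with Cartan parts $\lambda$ and $w\lambda$. So for every $N$-invariant function $f$,
\begin{equation}\label{eq:Delta}
\{\Delta_{w,\lambda},f\}_0=\tfrac12\langle\lambda+w\lambda,D_f\rangle\,\Delta_{w,\lambda}\ .
\end{equation}
This is a rational multiple of $\Delta_{w,\lambda}f$ when $f$ is an $H$-eigenfunction.

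\begin{definition}
A \emph{chart} for $w\in W_I$ consists of an open subset $O\subset BwB$, stable under $B$ and the center, and of invertible functions $\varphi_1,\dots,\varphi_{\ell(w)}$ on $O$ such that:
\begin{itemize}
\item the map $(\varphi,\chi_L):O\to\Gm^{\ell(w)}\times H/W_I$ is onto, and its geometric fibers are the $N$-orbits;
\item the $\varphi_j$ are eigenfunctions of $H$ and of the center, and are log-canonical for $\{\ ,\ \}_0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cyc}
Let $s=s_i$, $i\in I$, and let $w=sv\in W_I$ with $\ell(w)=\ell(v)+1$.
\begin{enumerate}
\item[(a)] If $\ell(vs)>\ell(v)$, then $w$ has a chart if and only if $vs$ has one.
\item[(b)] If $\ell(vs)<\ell(v)$ and $v$ has a chart, then $w$ has one.
\end{enumerate}
\end{lemma}
\begin{proof}
Each $g\in BwB$ lies in $x_i(z)\widehat sBvB$ for a unique $z=z(g)$. Put
$$\rho(g)=(x_i(z)\widehat s)^{-1}\,g\,x_i(z)\widehat s\ \in BvB\widehat s\ .$$
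Let $N'=N\cap\widehat sN\widehat s^{-1}$. Conjugation by $x_i$ translates $z$ and preserves $\rho$. Conjugation by $N'$ preserves $z$ and conjugates $\rho$ by $N'$. So $\rho$ identifies the $N$-orbits of $BwB$ with the $N'$-orbits of $BvB\widehat s$, and likewise the invariant functions. It preserves $\chi_L$, commutes with the center, and turns the action of $h\in H$ into that of $s(h)$.

We claim that $\rho$ preserves the bracket of $N$-invariant functions $f,f'$ on $BvsB$ in case (a), and on $BvB$ in case (b). By invariance it is enough to check this where $z=0$. Extend $f,f',z$ locally to $L$, and put $f^s(g)=f(\widehat s^{-1}g\widehat s)$. Let $e^\pm$ be root vectors for $\pm\alpha_i$ with $x_i(z)=\exp(ze^+)$ and $\langle e^+,e^-\rangle=1$. Then
$$d(f\circ\rho)=df^s+\kappa_f\,dz,\qquad\kappa_f=\langle D_{f^s},e^+\rangle\ .$$
The vector $D_{f^s}$ lies in $\Ad_{\widehat s}\mathfrak b$, so it equals $\kappa_fe^-$ modulo $\mathfrak b$. Since $z$ vanishes on $\widehat sBvB$, we have $\xi_z\perp\mathfrak b$ and $\eta_z\perp\Ad_{\widehat s}\mathfrak b$. Therefore $\{f^s,z\}_0=-\frac12\kappa_f\langle e^-,\xi_z\rangle$, and
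$$\{f\circ\rho,f'\circ\rho\}_0=\{f^s,f'^s\}_0+\kappa_{f'}\{f^s,z\}_0-\kappa_f\{f'^s,z\}_0=\{f,f'\}_0\circ\rho\ .$$

In case (a), multiplication gives $BvsB\simeq BvB\widehat s\times x_i(\mathbb A^1)$. The $N$-orbits and invariant functions of $BvsB$ are again those of $N'$ on $BvB\widehat s$. So $\rho$ transports charts in both directions.

In case (b), write $v=v's$. Each $g'\in BvB$ lies in $Bv'B\widehat sx_i(u)$ for a unique $u$. The function $u$ is $N'$-invariant and is translated under conjugation by $x_i$. Since $g'\widehat s^{-1}\in Bv'By_i(-u)$, we have $g'\in BvB\widehat s$ exactly when $u\ne0$. So the $N$-orbits of $\rho^{-1}(BvB)$ correspond to the pairs formed by an $N$-orbit of $BvB$ and a number $u\neq0$. By (\ref{eq:y}),
$$\Delta_{w,\omega_i}(\widehat sg'\widehat s^{-1})=-u\,\Delta_{v,\omega_i}(g')\ .$$
We may thus use $\Delta_{w,\omega_i}$ in place of $u$. By (\ref{eq:Delta}), this function and the pull-back of a chart for $v$ form a chart for $w$.
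\end{proof}

\begin{prop}\label{prop:A}
The element $w_I$ has a chart.
\end{prop}
\begin{proof}
We show by induction on the length that every $w\in W_I$ involving all the $s_i$, $i\in I$, has a chart.

If $\ell(w)=|I|$, then $w$ is a Coxeter element, and we take $O=BwB$ and $\varphi_i=\Delta_{w,\omega_i}$ for $i\in I$. Together with the characters $\omega_j$, $j\notin I$, of $L$, these functions determine the double coset $N\widehat whN$. By Steinberg's cross-section theorem (\cite[7.9, 8.9]{St}, \cite[Theorem 3.6]{HL}), applied to the derived group of $L$, the remaining coordinates of $\chi_L$ put the $N$-orbits of this double coset in bijection with $\mathbb A^{|I|}$. The brackets are given by (\ref{eq:Delta}).

Suppose that $\ell(w)>|I|$. By Geck and Pfeiffer \cite[Theorem 1.1]{GP}, moves $w\mapsto sws$ that never increase the length lead from $w$ to an element of minimal length in its conjugacy class. In type $A$ this minimal length is at most $|I|$, so some move lowers the length. The nontrivial moves before the first such one have the form $sv\leftrightarrow vs$ of Lemma \ref{lem:cyc}(a), and they keep all the letters. We may thus assume that $\ell(sws)=\ell(w)-2$. Then $sw$ still involves all the letters, and Lemma \ref{lem:cyc}(b) applies.
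\end{proof}

\subsection{From $L$ to $G$}\label{sub:ind}
Fix a chart $(O,\varphi)$ for $w_I$. Every $N_L$-orbit of $O$ meets $\widehat{w_I}B_L$ exactly once. So $(\varphi,\chi_L)$ restricts to a bijective morphism, hence an isomorphism,
\begin{equation}\label{eq:slice}
O\cap\widehat{w_I}B_L\ \simeq\ \Gm^{\ell(w_I)}\times H/W_I\ .
\end{equation}
We view the $\varphi_j$ as functions on $P$ through the projection $P\to L$.

Write $w_0=w_Iv$ and choose a reduced word $i_1\dots i_m$ of $v$. Since $Bw_0B\simeq N_L\widehat{w_I}\times BvB$, the condition
$$g\in N_L\widehat{w_I}\,y_{i_1}(a_1)\cdots y_{i_m}(a_m)B$$
defines functions $a_j$ on an open subset of $G$. They are left $N_L$-invariant, right $B$-invariant, and eigenfunctions of $H$. Because $\widehat{w_I}N_-\widehat{w_I}^{-1}=N_LN_P^-$, the map $n\mapsto a(n\widehat{w_I})$ identifies an open subset of $N_P^-$ with $\Gm^m$. With (\ref{eq:slice}), it follows that $(a,\varphi,\chi_L)$ identifies an open subset of $N_P^-\widehat{w_I}B_L$, contained in $Bw_0B$, with $\Gm^{\ell(w_0)}\times H/W_I$.

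The set $N_P^-\widehat{w_I}B_L$ meets a general $N_L$-orbit of $P$ exactly once. So, by (\ref{eq:groth}), the restrictions of the $a_j$ and $\varphi_j$ to $P$ extend to $N$-invariant rational functions on $Z_I$. These are units at the generic point of each fiber $F_c$ of $Z_I\to H/W_I$, and they freely generate its field of $N$-invariants.

\begin{prop}\label{prop:ind}
The functions $a_j,\varphi_j$ on $Z_I$ are log-canonical for $\pi_*$, with rational constants. The brackets between the $a_j$ are given by {\rm(\ref{eq:aa})}.
\end{prop}
\begin{proof}
We compute at a general point of $P$, where $Z_I\to G$ is \'etale. Superscripts $+,L,-$ denote components in $\mathfrak n_P^+\oplus\mathfrak l\oplus\mathfrak n_P^-$, and $0$ the component in $\mathfrak h$. An $N$-invariant function has $\xi^-=\eta^-$, so
$$\{f,f'\}_0=\langle\eta_f^+,\eta_{f'}\rangle-\langle\xi_f^+,\xi_{f'}\rangle-\tfrac12\langle D_f^L,\xi^L_{f'}+\eta^L_{f'}\rangle\ .$$
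The components $+$ and $L$ only depend on the restriction to $P$. For $\varphi_j$ we have $\xi^+=\eta^+=0$, and $\xi^L,\eta^L$ are its gradients on $L$. For $\log a_j$ we have $\xi^L\in\mathfrak n_L$ and $\eta^L\in\mathfrak b_L$, with $\eta^0$ constant. Hence $\{\varphi_j,\varphi_r\}_0$ is the bracket on $L$, and $\{\varphi_j,a_r\}_0=-\frac12\langle D^0_{\varphi_j},\eta^0_{a_r}\rangle$ is a rational multiple of $\varphi_ja_r$.

For $f=a_j$ and $f'=a_r$, the last term of the formula is $\frac12\langle\eta_f^0,\eta_{f'}^0\rangle$. One may replace $R$ by $R_+=R+\frac12$ in the definition of $\pi_G$, and then $\{f,f'\}_0=\{f,f'\}_G$ is immediate. As $P$ is a Poisson subvariety, we may compute this bracket with the original functions $a_j$ on $G$.

Write the point as $ug_1$, with $u\in N_L\widehat{w_I}$ and $g_1\in BvB$. Left translation by $u^{-1}$ keeps $\xi$ and replaces $\eta$ by $\Ad_u^{-1}\eta$. This operator preserves the three summands of $\mathfrak g$ and maps $\mathfrak b_L$ to the opposite Borel subalgebra of $\mathfrak l$. On both Borel subalgebras, $\langle R_+\eta,\eta'\rangle=\frac12\langle\eta^0,\eta'^0\rangle$. So the translation does not change the bracket, which is therefore that of the functions $a_j,a_r$ on $BvB/B$, given by (\ref{eq:aa}).
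\end{proof}

We now apply the retraction $Bw_0B\to B\widehat{w_0}$ along $N$-orbits and add the coordinates $b_j$ of Lemma \ref{lem:strata}. This gives a morphism
\begin{equation}\label{eq:family}
\X\times H/W_I\longrightarrow BwB_-\ ,
\end{equation}
where $\X$ is a log-canonical torus whose coordinates are eigenfunctions of $H$ and of the center. For \emph{every} point $c'$ of $H/W_I$ above $c$, it restricts to a birational Poisson morphism $\X\to F_{c,w}$.

\subsection{From $\widetilde G$ to $G$}\label{sub:iso}
Let $G$ be arbitrary and assume (i). After replacing $t$ by a $W$-conjugate, we have $D_t=(D_t\cap W_I)W(\Phi_t)$ with $I$ of type $A$. Lift $t$ to $\tilde t\in\widetilde H(\bar k)$, with images $c'\in\widetilde H/W_I$ and $\tilde c\in\widetilde H/W$. Since $W(\Phi_t)$ fixes $\tilde t$, the Galois conjugates of $c'$ lie in $Ac'$. For the same reason the stabilizer $A_0$ of $\tilde c$ fixes $c'$: if $z\tilde t=\gamma\tilde t$ with $z\in A$, then $\gamma\in D_t$.

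The fiber of (\ref{eq:family}) at $c'$ thus induces, over $\bar k$, a birational Poisson morphism from the torus $\X/A_0$ to $F_{\tilde c,w}/A_0=F_{c,w}$. The coordinates of the family are defined over $\mathbb Q$ and are eigenfunctions of $A$. So each coordinate of $\X/A_0$ spans a Galois-stable line in $\bar k(F_{c,w})$. By Hilbert's Theorem 90 it can be rescaled to lie in $k(F_{c,w})$. This gives the morphism $\ev$ of (iii), with $H$-eigenfunctions as coordinates.

\section{Mutations and regular functions on $F_{c,w}$}\label{sec:mut}

We show that every divisor missed by an evaluation is reached by one mutation. With Section \ref{sec:ev}, this proves that (i) implies (iii).

\begin{prop}
Let $\ev:\X\to F=F_{c,w}$ be a birational Poisson morphism from a log-canonical torus whose coordinates are $H$-eigenfunctions. For each prime divisor $D\subset F$ along which some coordinate has a zero or a pole, there is a mutation $\X_D$ such that $k[\X]\cap k[\X_D]=k[\X]\cap\mathcal O_{F,D}$. Consequently
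$$k[F]=k[\X]\cap\bigcap_Dk[\X_D]\ .$$
\end{prop}
\begin{proof}
By Subsection \ref{sub:st}, the top nonzero power of $\pi_*$, wedged with suitable vector fields of $\mathfrak h$, generates $\bigwedge^nTF$ at the generic point of $D$. On $\X$ this multivector is translation invariant. So $\Omega=d\log z_1\wedge\dots\wedge d\log z_n$ has neither a zero nor a pole along $D$.

Let $\val$ be the order along $D$. After a unimodular change, $\val z_1=e>0$ and $\val z_j=0$ for $j\geq2$. Let $Y$ be the center of $\val$ on the torus with coordinates $z_2,\dots,z_n$. At the generic point of $Y$, choose regular parameters $f_1,\dots,f_r$, and units $u_j$ restricting to a transcendence basis of $k(Y)$. Up to a unit,
$$\Omega=f_1\cdots f_r\ d\log z_1\wedge\bigwedge d\log f_j\wedge\bigwedge d\log u_j\ .$$
A wedge of logarithmic differentials has at most a simple pole, so $\sum\val f_j\le1$. If $r=0$, then $\Omega$ has a nonzero residue along $D$, which is excluded. So $Y$ is defined by one irreducible Laurent polynomial $f$, and $\val f=1$.

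Put $z_1'=z_1f^{-e}$. Up to a unit, $\Omega=df\wedge d\log z_1'\wedge\bigwedge d\log u_j$. Hence $z_1'$ and the $u_j$ are algebraically independent on $D$. So $\val$ is the order along the divisor $f=0$ of the torus $\X_D$ with coordinates $z_1',z_2,\dots,z_n$. This gives $k[\X_D]=k[\X][f^{-1}]\cap\mathcal O_{F,D}$.

It remains to see that $\X_D$ is a mutation. For $j\ge2$ the bracket $\{z_1',z_j\}$ is regular along $D$, so $f$ divides $\{f,z_j\}/z_j$. The quotient is constant, by comparison of Newton polytopes. Moreover $D$, being a component of the divisor of an eigenfunction, is $H$-stable, so $f$ is an $H$-eigenfunction. Therefore the ratio of any two monomials of $f$ is $H$-invariant and commutes with $z_2,\dots,z_n$. The exponents of such ratios span at most a line. Otherwise a nonzero form $\sum m_jd\log z_j$, $m_j\in k$, would be killed by $\pi_*$ and by $\mathfrak h$, against the first sentence of the proof. After division by a monomial, $f=Q(z^m)$ has the required form.

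Finally, $k[F]\subset k[\X]$ because $\ev$ is a morphism, and $k[\X]\subset\mathcal O_{F,D'}$ for every other prime divisor $D'$. The last formula follows from the normality of $F$.
\end{proof}

Since $F$ is affine, each $\X_D\to F$ is again a morphism satisfying the hypotheses of the proposition. The mutations can thus be iterated, and regular functions stay Laurent in all the tori obtained.

\section{Weyl group moves and rational surfaces}\label{sec:obs}

We prove that (ii) implies (i). A Poisson valuation turns $\F=k(F_{c,w})$ into the function field of a surface. This surface is rational if (ii) holds, while its Picard lattice forbids rationality if (i) fails. We write $\Gamma=\Gamma_c$ and $E=k(t)$.

\subsection{The moves $S_i$}
Let $i_1\dots i_m$ be a reduced word containing every letter, and $y(a)=y_{i_1}(a_1)\cdots y_{i_m}(a_m)$. Given $i$, put $\tau=\alpha_i(t)$ and $\Sigma_j=\sum_{r\le j,\,i_r=i}a_r$. Set $z=(\tau^{-1}-1)/\Sigma_m$ and $p_j=1+z\Sigma_j$, so that $p_0=1$ and $p_m=\tau^{-1}$. We define $S_i(t,a)=(s_it,a')$ by
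\begin{equation}\label{eq:S}
a_j'=\frac{a_j}{p_{j-1}p_j}\quad\text{if }i_j=i,\qquad
a_j'=a_j\,p_j^{-\alpha_{i_j}(\alpha_i^\vee)}\quad\text{if }i_j\ne i\ .
\end{equation}
Repeated use of $x_i(z)y_i(a)=y_i(\frac a{1+az})\alpha_i^\vee(1+az)x_i(\frac z{1+az})$ gives
\begin{equation}\label{eq:conj}
x_i(z)\,y(a)t\,x_i(-z)=y(a')\,s_i(t)\ .
\end{equation}
The $S_i$ generate the birational action of $W$ of \cite{BK}. By (\ref{eq:S}) it is defined at the generic point of $\{t\}\times\Gm^m$ for every $t$. So $\Gamma$ acts on the field $E(a)$.

\begin{lemma}\label{lem:gal}
For a reduced word of $w_0$, the field $\widetilde\F=E(a,b)$ is a Galois extension of $\F$ with group $\Gamma$, which fixes the $b_j$. Its generators $a_j,b_j$ are log-canonical, the $a_j$ satisfy {\rm(\ref{eq:aa})}, and the $b_j$ commute with the ratios $a_r/a_{r'}$ for which $i_r=i_{r'}$.
\end{lemma}
\begin{proof}
Restriction to the elements $y(a)t$ embeds $K_c$ in $E(a)^\Gamma$, by (\ref{eq:conj}). By (\ref{eq:groth}) with $I=\emptyset$, we have $\bar k(a)=\bar k(F_{\tilde c})^N$. The subgroup $\Gamma_0\subset\Gamma$ fixing $t$ is isomorphic to $A_0$ through $\gamma\tilde t=z\tilde t$. By (\ref{eq:conj}) it acts on $\bar k(a)$ as $A_0$ does, hence faithfully. Since $\Gamma/\Gamma_0=\Gal(E/k)$, the group $\Gamma$ acts faithfully, and $[E(a):K_c]=[E:k]\,|A_0|=|\Gamma|$. The rest follows from Lemma \ref{lem:strata} and from Proposition \ref{prop:ind} with $I=\emptyset$.
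\end{proof}

\subsection{Cores and valuations}\label{sub:core}
Fix a component of the Dynkin diagram that is not of type $A$. Its \emph{core}, with an associated word and integer $d$, is one of the following:
\begin{itemize}
\item a trivalent node $0$ and its neighbors $1,2,3$, with the word $010203$ and $d=1$;
\item a bond of multiplicity $d\in\{2,3\}$ between a long node $1$ and a short node $2$, with the word $1212$.
\end{itemize}
Append each remaining letter of $G$ once. This gives a reduced word of length $l+2$, the \emph{short word}, which we extend to a reduced word of $w_0$. Put $X=a_1/a_3$ in both cases, $Y=a_3/a_5$ in the first and $Y=a_2/a_4$ in the second.

Let $\val$ be the monomial valuation of $\widetilde\F$, trivial on $E$, with values in a lexicographically ordered group $\mathbb Z^n\times\mathbb Z\Phi$, defined as follows. For $j\le l+2$, let $\val a_j=(0,\alpha_{i_j})$. The other $a_j$ and the $b_j$ receive the basis vectors of $\mathbb Z^n$. This is a Poisson valuation with residue field $E(X,Y)$, and $\widetilde\F^{\gr}$ is again $E(a,b)$ with the same brackets.

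In (\ref{eq:S}) every $p_j$ has value zero. On symbols, $S_i$ acts as the move for the short word on $a_1,\dots,a_{l+2}$, and multiplies the other variables by characters of $t$. This substitution is birational, so $\Gamma$ preserves $\val$. Averaging over $\Gamma$ gives
$$\F^{\gr}=(\widetilde\F^{\gr})^\Gamma,\qquad\F^0=E(X,Y)^\Gamma\ .$$
Let $\widetilde C$ be the commutant of $X,Y$ in $\widetilde\F^{\gr}$. As $E(X,Y)$ is algebraic over $\F^0$, the commutant of $\F^0$ in $\F^{\gr}$ is $C=\widetilde C^\Gamma$.

\begin{prop}\label{prop:surf}
The field $\F^{\gr}$ is the function field of a smooth projective geometrically rational surface $S$ over $C$. The lattice $\Pic\bar S$ contains classes $\delta_{i,\zeta}$ of square $-2$: one for each node $i$ of the component, except that each long node has $d$ of them. They are the simple roots of the unfolded diagram, which is $A_{2n-1}$, $D_{n+1}$, $E_6$, $D_4$ for $B_n$, $C_n$, $F_4$, $G_2$, and the component itself if $d=1$. Let $\delta_i=\sum_\zeta\delta_{i,\zeta}$, and let $r_i$ be the product of the reflections in the $\delta_{i,\zeta}$.
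\begin{enumerate}
\item[(a)] Some element of $\Gal(\bar C/C)$ acts by an isometry $\kappa$ of order $d$ that cyclically permutes the $\delta_{i,\zeta}$ for each $i$.
\item[(b)] On the $\kappa$-invariant part of $\Pic\bar S\otimes\mathbb Q$, the Galois group acts through its quotient $\Gamma$. Here $s_i$ acts as $r_i$, that is, as the reflection in $\delta_i$, and the other components of $W$ act trivially.
\item[(c)] The space spanned by the image of $1-\kappa$ and by the $\delta_i$, for $i$ in the core, contains integral classes of square $-2$ forming a diagram $D_4$.
\item[(d)] If $k=\CC(H)^W$ and $c$ is the generic point, every $r_i$ is induced by an element of the Galois group.
\end{enumerate}
\end{prop}

The proof is postponed to Subsection \ref{sub:proof}. Note that $\alpha_i\mapsto\delta_i$ is a $W$-equivariant similarity.

\subsection{The obstruction}
A class has \emph{trace zero} if its average under the Galois group vanishes. Part (b) below is a form of Manin's obstruction $H^1(\Gal,\Pic)$ \cite{Ma}.

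\begin{lemma}\label{lem:lat}
Let $S$ be a smooth projective geometrically rational surface over a field $C$ of characteristic zero, with a dominant rational map $\mathbb P^2_C\dashrightarrow S$ of degree $m$.
\begin{enumerate}
\item[(a)] If $m=1$, no four classes of trace zero and square $-2$ form a diagram $D_4$.
\item[(b)] Let $\sigma\in\Gal(\bar C/C)$ act on $\Pic\bar S$ with prime order $p\nmid m$. Let $\Lambda$ be a definite $\sigma$-stable sublattice without nonzero fixed vectors. Then $\det(1-\sigma|\Lambda)$ divides the discriminant of $\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Blowing up closed points gives a morphism $\phi:S'\to S$. The lattice $\Pic\bar S'$ has an orthogonal basis consisting of the invariant class of a line and of classes $e_j$ of square $-1$, permuted by the Galois group.

(a) The map $\phi^*$ is an equivariant isometric embedding. It sends a class of trace zero and square $-2$ to some $e_j-e_r$. If three such vectors each have product $\pm1$ with $e_1-e_2$, two of them share an index, and those two are not orthogonal. So there is no diagram $D_4$.

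(b) Let $y\in\Lambda$. In a permutation lattice, a vector with zero $\sigma$-average lies in the image of $1-\sigma$. So $my=\phi_*\phi^*y$ lies in $(1-\sigma)\Pic\bar S$. So does $py=\sum_j(y-\sigma^jy)$, and hence $y$. Orthogonal projection maps $\Pic\bar S$ to the dual lattice $\Lambda^\vee$ and commutes with $\sigma$. Thus $\Lambda\subset(1-\sigma)\Lambda^\vee\subset\Lambda^\vee$, and we compare indices.
\end{proof}

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
The roots orthogonal to the fixed space of $\Gamma$ form a system $u\Phi_J$, for some $u\in W$ and $J\subset[1,l]$, and its Weyl group contains $\Gamma$. If (i) fails, $J$ contains a core, and we take the corresponding surface $S$. By (ii) and Lemma \ref{lem:val}, $S$ is rational over $C$.

Write $u$ as a product of simple reflections and let $r_u$ be the corresponding product of the $r_i$. It commutes with $\kappa$. The image of $1-\kappa$ has trace zero. By Proposition \ref{prop:surf}(b), so has $r_u\delta_i$ for $i$ in the core. Applying $r_u$ to the classes of Proposition \ref{prop:surf}(c), we contradict Lemma \ref{lem:lat}(a).
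\end{proof}

\subsection{Proof of Proposition \ref{prop:surf}}\label{sub:proof}

\subsubsection{Descent}
We first check that $\Gamma$ acts faithfully on $\widetilde C$. Let $i_1\dots i_m$ be the short word and $u$ its product in $W$. For a weight $\lambda$ put $\lambda_j=s_{i_{j+1}}\cdots s_{i_m}\lambda$ and $M_\lambda=\prod_ja_j^{\lambda_j(\alpha_{i_j}^\vee)}$. By (\ref{eq:y}), $y(a)\tilde t\in N\widehat uhN$ with $h^\lambda=\tilde t^\lambda M_\lambda$. By (\ref{eq:conj}), the moves preserve $\tilde t^\lambda M_\lambda$. A telescoping sum in (\ref{eq:aa}) gives
$$\{\log a_j,\log M_\lambda\}=-\tfrac12\langle\alpha_{i_j},\lambda+u\lambda\rangle\qquad(j\le m)\ ,$$
so $M_\lambda\in\widetilde C$. If $\gamma\neq1$ acts trivially on $E$, then $\gamma\tilde t=z\tilde t$ with $z\ne1$, and $\gamma$ moves some $M_\lambda$.

Below we construct a smooth projective model $\mathcal S$ of $\widetilde\F^{\gr}$ over $\widetilde C$, depending on $t$. We show that $S_i$ is an isomorphism onto the model for $s_it$ whenever $\alpha_i(t)\ne1$. An element of $\Gamma$ inverts no root of $\Phi_t$, so this condition holds at each step of a reduced expression for it. Hence $\Gamma$ acts semilinearly on $\mathcal S$, and $S=\mathcal S/\Gamma$ is the required surface. The Galois action on $\Pic\bar S$ is obtained by composing the action on the centers of the blow-ups with the isometries induced by the $S_i$.

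In both constructions, points on a curve are blown up in the order listed, on the strict transform of that curve. They may coincide. Exceptional classes are total transforms.

\subsubsection{The trivalent node}
Rescale the bracket so that $\{\log X,\log Y\}=1$. By (\ref{eq:aa}), $\log X$ and $\log Y$ then have integer brackets with the logarithms of all variables. So $\widetilde\F^{\gr}=\widetilde C(X,Y)$ is the field of the plane with coordinates $[u_1:u_2:u_3]=[a_1:a_3:a_5]$.

Write $\tau_i=\alpha_i(t)$. On the lines $u_3=0$, $u_1=0$, $u_2=0$ we use the respective coordinates
$$q_1=-u_1/u_2,\qquad q_2=-u_2/u_3,\qquad q_3=-\tau_0u_3/u_1\ .$$
For $n=1,2,3$, let $n_1=n,n_2,\dots$ be the nodes of the leg starting at $n$. On the $n$-th line we blow up the points
$$q_n=1,\quad\tau_{n_1}^{-1},\quad(\tau_{n_1}\tau_{n_2})^{-1},\ \dots$$
with classes $E_{n,0},E_{n,1},\dots$. With $e$ the class of a line, put
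$$\delta_0=e-E_{1,0}-E_{2,0}-E_{3,0},\qquad\delta_{n_j}=E_{n,j-1}-E_{n,j}\ .$$
These surfaces and their Cremona actions are classical \cite{Lo,Ts}. We check that (\ref{eq:S}) gives these actions.

The move $S_1$ multiplies $u_2$ and $u_3$ by $\tau_1^{-1}$, the move $S_2$ multiplies $u_3$ by $\tau_2^{-1}$, and the other $S_i$, $i\neq0$, fix the $u_j$. So $S_n$, for $n=1,2,3$, multiplies $q_n$ by $\tau_n$ and fixes the other two coordinates, while $S_{n_j}$, $j\geq2$, fixes all three. In each case $S_{n_j}$ maps the list of points to the new list, exchanging the consecutive points with indices $j-1$ and $j$. These are distinct when $\tau_{n_j}\ne1$. We get an isomorphism inducing the reflection in $\delta_{n_j}$.

The move $S_0$ sends $[u_1:u_2:u_3]$ to
$$\big[u_1(\tau_0^{-1}u_1+\tau_0^{-1}u_2+u_3):u_2(u_1+u_2+u_3):u_3(u_1+\tau_0u_2+\tau_0u_3)\big]\ .$$
Its base points are the three points $q_n=1$, which are not collinear when $\tau_0\ne1$. It is thus a standard quadratic transformation, and its inverse has the same form. It preserves each of the three lines and multiplies $q_n$ by $\tau_0^{-1}$, so it matches the remaining points. We get an isomorphism inducing the reflection in $\delta_0$. Statements (a)--(d) follow, with $\kappa=1$.

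\subsubsection{The multiple bond}
Put
$$x=a_1,\quad y=a_4,\quad\mu=a_3a_4^d/a_1,\quad\nu=a_1a_2/a_4,$$
so that $X=y^d/\mu$ and $Y=\nu/x$. By (\ref{eq:aa}), $\widetilde C$ is generated over $E$ by $\mu$, $\nu$, the $a_j$ with $j>4$, and the $b_j$. So $\widetilde\F^{\gr}=\widetilde C(x,y)$.

Let $\tau=\tau_1,\tau_2,\dots$ be the values at $t$ of the long simple roots of the component, counted from the bond. Let $\theta=\theta_1,\theta_2,\dots$ be those of the short ones. In $\mathbb P^1\times\mathbb P^1$ we blow up:
\begin{itemize}
\item on $x=\infty$, the $d$ points $X=-1$, with classes $E_{0,\zeta}$;
\item on $x=0$, the $d$ points $X=-\tau_1\cdots\tau_j$ for $j=1,2,\dots$, with classes $E_{j,\zeta}$;
\item on $y=\infty$, the point $Y=-1$, with class $E'_0$;
\item on $y=0$, the points $Y=-\theta_1\cdots\theta_j$, with classes $E_j'$.
\end{itemize}
Here $\zeta^d=1$, and the points of the $j$-th group are $y=\zeta y^{(j)}$ for a chosen $y^{(j)}$. Let $e_x,e_y$ be the classes of the curves on which $x$, respectively $y$, is constant. To the long nodes we attach the classes
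$$e_y-E_{0,\zeta}-E_{1,\zeta},\quad E_{1,\zeta}-E_{2,\zeta},\ \dots$$
and to the short nodes the classes $e_x-E_0'-E_1'$, $E_1'-E_2',\dots$. They form the unfolded diagram.

For the two nodes of the core, (\ref{eq:S}) reads
\begin{equation}\label{eq:two}
\begin{aligned}
S_1:(x,y,\mu,\nu)&\mapsto\Big(x\frac{1+X}{1+\tau^{-1}X},\ \tau^{-1}y,\ \tau^{1-d}\mu,\ \tau\nu\Big),\\
S_2:(x,y,\mu,\nu)&\mapsto\Big(x,\ \theta y\frac{1+Y}{1+\theta^{-1}Y},\ \theta^d\mu,\ \theta^{-1}\nu\Big)\ .
\end{aligned}
\end{equation}
They send $(\tau,\theta)$ to $(\tau^{-1},\tau\theta)$ and to $(\tau\theta^d,\theta^{-1})$ respectively.

If $\tau\ne1$, then $S_1$ is the elementary transformation at the $2d$ points with classes $E_{0,\zeta},E_{1,\zeta}$, which lie on distinct fibers of $y$. It contracts the fibers $X=-1$ to the new points on $x=0$, and the fibers $X=-\tau$ to the new points on $x=\infty$. It multiplies $X$ by $\tau^{-1}$, fixes $Y$ on $y=\infty$, and multiplies $Y$ by $\tau$ on $y=0$. So it matches all the remaining points.

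Likewise, if $\theta\neq1$, then $S_2$ is the elementary transformation at the points with classes $E_0',E_1'$. It multiplies $Y$ by $\theta^{-1}$, fixes $X$ on $x=\infty$, and multiplies $X$ by $\theta^d$ on $x=0$. So it also matches the remaining points. The other moves fix $x,y,\mu,\nu$, and those of the component exchange two consecutive groups of points. Thus each $S_i$ of the component is an isomorphism that induces $r_i$, up to permutations of the labels $\zeta$ within each group.

Since $\mu$ is one of the free generators of $\widetilde C$ over $E$, some element of $\Gal(\bar C/\widetilde C)$ fixes $\bar E$ and multiplies $\mu^{1/d}$ by a primitive $d$-th root of unity. It shifts all labels simultaneously, which gives $\kappa$ and (a). Permutations of labels act trivially on $\kappa$-invariant classes, and the $r_i$ commute with $\kappa$. This gives (b). For (c), choose $\zeta\ne1$ and take the central class $e_y-E_{0,1}-E_{1,1}$ with the three neighbors
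$$E_{0,1}-E_{0,\zeta},\qquad E_{1,1}-E_{1,\zeta},\qquad e_x-E_0'-E_1'\ .$$

In the situation of (d), $\widetilde C$ is the function field of a complex torus with character lattice $M$, and $S_i$ acts by an automorphism of $M$. Embed $M\otimes\mathbb Q$ in $\bar C^\times$, and lift $S_i$ to $\bar C$ so that it acts linearly on $M\otimes\mathbb Q$. Take $y^{(j)}=e^{\pi\sqrt{-1}/d}(\mu\tau_1\cdots\tau_j)^{1/d}$. On the curves $x=0$ and $x=\infty$, and on the fibers contracted by $S_1$, the moves multiply $y$ by elements of $M$. So no label is changed, and the lift acts as $r_i$. \qed

\section{Evaluations and coverings of $(G,\pi_*)$ and $(G^*,\pi_{G^*})$}\label{sec:cov}

We now work over $\CC$ and let the Steinberg fiber vary. A \emph{covering evaluation} of a Poisson variety is a dominant, generically finite, rational Poisson map to it from a log-canonical torus. A covering evaluation of $BwB_-$ is \emph{fiberwise birational} if every component of the preimage of a general $F_{c,w}$ maps birationally to it. The twisted evaluations of \cite{Br} are of this kind.

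Recall that the bad primes of $G$ are those of its simple factors: none for $A$; $2$ for $B,C,D$; $2,3$ for $G_2,F_4,E_6,E_7$; and $2,3,5$ for $E_8$.

\begin{thm}\label{thm:cov}
Let $w\in W$.
\begin{enumerate}
\item[(a)] The degrees of the fiberwise birational covering evaluations of $(BwB_-,\pi_*)$ are exactly the multiples of the indices $[W:W_I]$, with $I$ of type $A$. For simple $G$ the least one is
$$\begin{array}{c|c|c|c|c|c|c|c}
A_n&B_n,C_n&D_n&G_2&F_4&E_6&E_7&E_8\\\hline
1&2^n&2^{n-1}&6&96&72&576&17280
\end{array}$$
\item[(b)] There is a covering evaluation of $(BwB_-,\pi_*)$ of degree prime to $p$ if and only if the prime $p$ is not bad.
\item[(c)] The group $G^*$ has a covering evaluation whose degree is a power of $2$ if and only if $G$ has no exceptional factor.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Given such an evaluation, let $k$ be the algebraic closure of $\CC(H)^W$ in the field of the torus. This field is then $k(F_{c,w})$, where $c$ is the generic point, and the degree is $[k:\CC(H)^W]$. It is a multiple of $[W:\Gamma_c]$, hence of some $[W:W_I]$ by Theorem \ref{thm:main}.

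Conversely, take the family (\ref{eq:family}) for $\widetilde G$. The coordinates of $\X$ and of $\widetilde H/W_I$ are log-canonical and are eigenfunctions of $A$. The $A$-invariant monomials in them define a fiberwise birational evaluation of degree $[W:W_I]$. Extracting a root of a primitive invariant monomial in the coordinates of $\widetilde H/W_I$ gives any multiple. A subset $I$ is of type $A$ when it omits a node of the core. The largest groups $W_I$ are of type $A_{n-1}$ in $B_n,C_n,D_n,E_n$, of type $A_2\times A_1$ in $F_4$, and of type $A_1$ in $G_2$. This gives the table.

(b) The numbers in the table have only bad prime factors, which gives existence. Conversely, let $p$ be bad, $k=\CC(H)^W$ and $\F=k(F_{c,w})=\CC(BwB_-)$. Suppose that $\F'$ is a quadratic Poisson field containing $\F$, of finite degree prime to $p$. Take the valuation of Subsection \ref{sub:core} for a component for which $p$ is bad. In residue characteristic zero, $[\F':\F]$ is the sum, over the extensions of $\val$, of the products of ramification index and residue degree. So for one extension the degree $[\F'^{\gr}:\F^{\gr}]$ is prime to $p$.

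This extension is a Poisson valuation. To see it, extend $\val$ to $\bar\F$, and let $\partial$ be a derivation of $\bar\F$ such that $\val\partial f\ge\val f$ on $\F$. The inequality persists on the strict henselization, which is a limit of \'etale extensions with the same value group. It then holds for radicals of its elements, and every element of $\bar\F$ is a sum of such radicals with distinct values. So it holds on $\bar\F$. We apply this to $\partial=f^{-1}\{f,\cdot\}$, first for $f\in\F$ and then for $f\in\F'$.

Let $C'$ be the commutant of $\F'^0$, or equivalently of $\F^0$, in $\F'^{\gr}$. The minimal polynomial over $\F^{\gr}$ of an element of $C'$ has its coefficients in $C$, so $C'$ is finite over $C$. By Lemma \ref{lem:val} there is a dominant map $\mathbb P^2_{C'}\dashrightarrow S_{C'}$ of degree $m$, and $m[C':C]=[\F'^{\gr}:\F^{\gr}]$ is prime to $p$. By Sylow's theorem, every element of order $p$ in the image of $\Gal(\bar C/C)$ on $\Pic\bar S$ is conjugate to one induced by $\Gal(\bar C/C')$. It must therefore satisfy Lemma \ref{lem:lat}(b).

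However, Proposition \ref{prop:surf}(a) and (d) provide the following elements $\sigma$ of order $p$. They act without fixed vectors on a root lattice $\Lambda$ spanned by some of the $\delta_{i,\zeta}$. We write $\mathrm{cox}$ for a Coxeter element of $\Lambda$ that is a product of the $r_i$.
$$\begin{array}{c|c|c|c|c|c}
p&\text{component}&\Lambda&\sigma&\det(1-\sigma)&\operatorname{disc}\Lambda\\\hline
2&D_n,E_n,G_2&D_4&\mathrm{cox}^3&16&4\\
2&B_n,C_n,F_4&A_3&(r_1r_2)^2\kappa&8&4\\
3&G_2&D_4&(r_1r_2)^2\kappa&9&4\\
3&F_4,E_n&E_6&\mathrm{cox}^4&27&3\\
5&E_8&E_8&\mathrm{cox}^6&25&1
\end{array}$$
In the first two rows $\sigma=-1$ on $\Lambda$. In the third, $(r_1r_2)^2$ and $\kappa$ are rotations of order $3$ of two orthogonal planes. In the last two, no exponent of $\Lambda$ is divisible by $p$. Each row contradicts Lemma \ref{lem:lat}(b).

(c) As $G^*\to BB_-$ has degree $2^l$, part (b) with $p=3$ excludes exceptional factors. If there are none, the construction in (a) gives an evaluation of $BB_-$ whose degree is a power of $2$. The characters of the $H$-component of $NHN_-$ pull back to units on $\X\times\widetilde H/W_I$, so they are monomials up to constants. The covering $G^*\to BB_-$ extracts their square roots. As in \cite{Br}, squaring all the coordinates lifts the evaluation to $G^*$.
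\end{proof}

In particular, $6$ is the least degree of any covering evaluation of $(G,\pi_*)$ for $G_2$.

\section{The case $G=\Sp(4)$}\label{sec:sp4}

We spell out the smallest case with an obstruction. It also shows that the fiberwise hypothesis cannot be dropped from Theorem \ref{thm:cov}(a).

\subsection{Fields of definition}
A point $c$ is a reciprocal polynomial of degree $4$, with roots $t_1^{\pm1},t_2^{\pm1}$ that we take distinct. A nontrivial parabolic subgroup of type $A$ is generated by one reflection. So $F_{c,w}$ has log-canonical coordinates over $k$ exactly when the polynomial has a root in $k$, or has a quadratic factor over $k$ that is prime to its reciprocal. This fails for $T^4+T^3+T^2+T+1$ over $\mathbb Q$, and even over $\mathbb R$.

\subsection{A covering of degree $2$}
Let $t$ be generic, with $\tau=t_2^2$ and $\theta=t_1/t_2$. The short word $1212$ is a word of $w_0$, so $K_c=\CC(t,\mu,\nu,x,y)^W$ for the action (\ref{eq:two}), and $\mu,\nu$ are central in $\CC(t,\mu,\nu,x,y)$. The function
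$$f=t_2^{-1}\big((1+X)Y^{-1}+(\tau+X)Y+2X\big)$$
is invariant under both moves. Adjoin a $W$-invariant $h$ with $h+h^{-1}=f$, and put $u=(t_2Y-h)/\big(y(1+Y)\big)$. We have
$$X(1+Y)^2=-(t_2Y-h)(t_2Y-h^{-1}),\qquad\mu u^2=-\frac{t_2Y-h}{t_2Y-h^{-1}}\ .$$
So $h$ and $u$ generate the extended field over $\CC(t,\mu,\nu)$, and $d\log X\wedge d\log Y$ is a constant multiple of $d\log h\wedge d\log u$ over that field. Hence $h$ and $u$ are log-canonical.

For $\gamma\in W$, the ratio $\gamma(u)/u$ commutes with $h$, so it lies in $\CC(t,\mu,\nu,h)$. It is $H$-invariant and the weights of $\mu,\nu$ are independent, so it lies in $\CC(t,h)$. By Hilbert's Theorem 90, we can make $u$ invariant by a factor in $\CC(t,h)$, and $\mu,\nu$ invariant by factors in $\CC(t)$. Together with $h$, the two coefficients of $c$ and the $b_j$ of Lemma \ref{lem:strata}, these functions are log-canonical and generate $\CC(BwB_-)(h)$. By Theorem \ref{thm:cov}(b), the least degree of a covering evaluation for $\Sp(4)$ is therefore $2$, against $4$ for the fiberwise birational ones.

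\end{document}
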